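\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\allowdisplaybreaks

\title{\bf Multi-Hospital Kidney Exchange with Collusion:\\ Group-Strategyproofness and Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider pairwise kidney exchange among hospitals that can hide patients and match them internally.
Strategyproof mechanisms are known to achieve half of the optimal number of transplants, and Ashlagi, Fischer, Kash, and Procaccia asked whether group-strategyproofness can be attained as well.
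We show that no group-strategyproof mechanism has a finite approximation ratio, even with randomization and only two hospitals.
For deterministic mechanisms and lotteries over them, the optimal ratio is linear in the number of patients.
It also follows that no strategyproof mechanism always selects from the weak core.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Kidney exchange allows a patient whose donor is incompatible to swap donors with another patient in the same position \citep{RothSoUn05}.
Since larger pools admit more swaps, exchange programs typically bring together several hospitals.
Each hospital, however, cares primarily about its own patients, and it may keep some of them out of the pool in order to match them on its own \citep{AshlagiRo14}.

In the standard worst-case model of this problem, patient--donor pairs are the vertices of a graph, and each vertex belongs to a hospital.
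A mechanism chooses a matching among the reported vertices, after which each hospital matches as many of its remaining vertices as it can.
An example of Roth, S\"onmez, and \"Unver shows that a \emph{strategyproof} mechanism, under which no hospital gains by hiding vertices, cannot always return a maximum matching (see \citealp{AshlagiFiKa15}).
The loss can nevertheless be kept small.
\citet{AshlagiFiKa15} gave a deterministic strategyproof $2$-approximation for two hospitals, and their randomized mechanism \textsc{Mix-and-Match} attains the same ratio for any number of hospitals.
\citet{CaragiannisFiPr15} subsequently obtained the ratio $3/2$ for two hospitals.

These guarantees concern a hospital that deviates alone.
Yet the hospitals in a program know one another and interact repeatedly, so they are well placed to coordinate their reports.
A mechanism that withstands such coordination is called \emph{group-strategyproof}.
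In related settings with dichotomous preferences, this property is compatible with full efficiency: examples include two-sided matching among individuals \citep{BogomolnaiaMo04} and the allocation of goods under matroid-rank valuations \citep{BarmanVe22}.
Among their open problems, \citet{AshlagiFiKa15} proposed strengthening strategyproofness to group-strategyproofness, and they mentioned the core as a related requirement.\footnote{See Section~1 of the conference version, arXiv:1006.1881.}

This leads to the question that we address: how much of the optimal matching can a group-strategyproof mechanism guarantee?

\subsection{Our Contributions}

We show that it cannot guarantee any positive fraction.
We work with the weak form of group-strategyproofness, in which every member of a coalition must strictly gain, no payments are made, and the members perform no exchanges with one another outside the mechanism.
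Our negative results hold for every number $n\ge 2$ of hospitals and make no assumption on anonymity or running time.
\begin{itemize}
\item First, we prove that the best approximation ratio of a deterministic group-strategyproof mechanism on instances with $m$ vertices is $\Theta(m)$, and that lotteries over such mechanisms do no better (Theorem~\ref{thm:deterministic}).
In the worst case, therefore, one cannot improve by more than a constant factor on performing a single exchange between hospitals.
\item Second, as our main result, we prove that no randomized mechanism that is group-strategyproof in expectation has a finite approximation ratio (Theorem~\ref{thm:main}).
Consequently, no strategyproof mechanism always selects from the weak core, and if coalitions can also exchange outside the mechanism, then group-strategyproof mechanisms do not exist at all (Corollary~\ref{cor:core}).
\item Third, we identify the feature of the model that is responsible.
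If hidden vertices can only be matched with one another, then equalizing the hospitals' gains yields a group-strategyproof $2$-approximation for two hospitals, and a lottery over such mechanisms yields an $n$-approximation in general (Theorem~\ref{thm:positive}).
\end{itemize}
To our knowledge, the only lower bounds previously known for group-strategyproof mechanisms in this model are those inherited from strategyproofness, none of which exceeds $2$.

\subsection{Further Related Work}

The core of multi-hospital exchange has been studied separately from incentives to report.
\citet{CsajiKiTa24} investigated its existence and complexity, and \citet{CsajiNg26} used altruistic donors to obtain core stability.
With two hospitals the weak core is never empty, so our impossibility is not caused by a lack of stable outcomes.
\citet{CembranoKlKn26} recently designed strategyproof mechanisms for a different matching model, in which agents own edges rather than vertices.

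Like the example of Roth, S\"onmez, and \"Unver, our proofs end with an instance in which each of two hospitals can secure a certain utility by hiding vertices, while no matching gives both of them that much.
The new difficulty is that a mechanism with a large approximation ratio has ample slack to meet such demands.
We overcome it by using collusion to raise the demands repeatedly.
Our use of Ramsey's theorem to remove the dependence on vertex names is a standard device \citep{NaorSt95}, and the mechanism in Section~\ref{sec:positive} is a discrete version of the egalitarian bargaining solution \citep{Kalai77}.

\section{Preliminaries}
\label{sec:prelim}

There are $n\ge 2$ \emph{hospitals}.
An \emph{instance} is a finite graph $G$ whose vertices are named by positive integers and partitioned into (possibly empty) sets $V_1(G),\dots,V_n(G)$; we omit $G$ when it is clear.
An edge is \emph{internal} if its endpoints belong to the same hospital, and is a \emph{cross edge} otherwise.
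The \emph{utility} $u_i(M)$ of hospital~$i$ for a matching $M$ is the number of vertices of $V_i$ covered by $M$.
We write $\OPT(G)$ for the size of a maximum matching of $G$, and $\nu_i$ for the size of a maximum matching of $G[V_i]$.

A \emph{mechanism} $f$ maps each instance $G$ to a random matching $f(G)$ of $G$.
It has \emph{approximation ratio}~$\alpha$ if $\alpha\cdot\E|f(G)|\ge\OPT(G)$ for all $G$.
A \emph{deviation} of a nonempty set $S$ of hospitals proceeds in two stages.
First, the members of $S$ hide a set $H\subseteq\bigcup_{i\in S}V_i$, and the mechanism returns $M=f(G-H)$.
Second, each $i\in S$ adds a maximum matching among the vertices of $V_i$ that $M$ does not cover, whether or not they were hidden.

\begin{definition}[Group-strategyproofness]
A mechanism $f$ is \emph{group-strategyproof} if there is no instance $G$ and deviation of a set $S$ that gives every $i\in S$ an expected utility strictly greater than $\E\,u_i(f(G))$.
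It is \emph{strategyproof} if this holds for $|S|=1$.
It is \emph{universally group-strategyproof} if it is a probability distribution over deterministic group-strategyproof mechanisms.
\end{definition}

The case $|S|=1$ is the definition of \citet{AshlagiFiKa15}.
Since different members of a coalition may gain in different realizations, universal group-strategyproofness need not imply group-strategyproofness, and we treat the two notions separately.

All instances in our lower bounds have vertices only in hospitals $1$ and $2$.
Such an instance is \emph{simple} if it is a disjoint union of cross edges.
We will use the approximation guarantee only on simple instances.

\subsection{Blocks and Cushions}

We next introduce a way of prescribing a hospital's preferences by giving it additional vertices.

Suppose that $V_i$ is partitioned into some \emph{blocks} and a \emph{background}, and that each vertex in a block is labeled \emph{left} or \emph{right}.
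The \emph{imbalance} $d_B$ of a block $B$ is its number of left vertices minus its number of right vertices.
The \emph{flow} $\varphi_B(M)$ is the same difference taken over the vertices of $B$ covered by $M$.
The \emph{score} of hospital~$i$ is
\[
\Gamma_i(M)=\sum_{\text{blocks }B}\bigl(|d_B|-|d_B-\varphi_B(M)|\bigr).
\]
A block with flow $\varphi$ thus contributes
\begin{equation}\label{eq:contribution}
-|\varphi|\ \text{ if } d_B=0,\qquad
2\min(\varphi,1)-\varphi\ \text{ if } d_B=1,\qquad
-\varphi\ \text{ if } d_B\le\min(\varphi,0).
\end{equation}
In our constructions, every internal edge that meets a block joins a left and a right vertex of that block.
The flow is then the number of cross edges of $M$ at left vertices of the block minus the number at right vertices.

To \emph{cushion} a block $B$ to imbalance $d$, we add to it new vertices of the same hospital, at least $|B|$ on each side, so that the imbalance becomes $d$.
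We add as few vertices as possible subject to this, and join each new vertex to all vertices on the opposite side of the enlarged block.
To cushion a background $Z$, we add to it a clique of $|Z|$ new vertices and join them to all of $Z$.
A hospital is \emph{cushioned} if its vertex set results from cushioning its background and each of its blocks, and the vertices added in this step form its \emph{cushion}.

\begin{lemma}\label{lem:cushion}
Let $f$ be group-strategyproof, and let $S$ be a nonempty set of hospitals that are cushioned in $G$.
Let $G'$ be obtained from $G$ by deleting vertices of hospitals in $S$, including all of their cushions.
Then, for at least one $i\in S$,
\[
\E\,\Gamma_i(f(G))\ge\E\,\Gamma_i(f(G'))-1,
\]
where both scores refer to the blocks of $G$.
\end{lemma}

\begin{proof}
Let $c_i=|V_i|-\sum_B|d_B|$.
Any matching $M$ leaves at least $|d_B-\varphi_B(M)|$ vertices of a block $B$ uncovered, so $u_i(M)\le c_i+\Gamma_i(M)$.

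Now let $M$ be a matching of $G'$, and let $i\in S$.
In each block, hospital~$i$ can match the uncovered vertices outside the cushion into the cushion, and then match the rest of the cushion until only one side has uncovered vertices.
This leaves exactly $|d_B-\varphi_B(M)|$ vertices uncovered.
In the background, the same procedure leaves at most one vertex uncovered.
The utility of $i$ after the second stage is therefore at least $c_i+\Gamma_i(M)-1$.
If the claimed inequality failed for all $i\in S$, every member of $S$ would strictly gain by deviating to $G'$.
\end{proof}

\section{Combining Two Instances}
\label{sec:combine}

In this section, we describe the construction behind both lower bounds.
It takes two instances on which the mechanism performs well, and produces one instance in which the hospitals can secure large scores simultaneously.
Its ingredients are the following.

\begin{definition}[Cells and wires]
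A \emph{cell} of an instance is a bipartite union of connected components, with a fixed division into a left and a right side, together with a \emph{head}: a set $A$ of vertices of hospital~$1$ in the cell such that no internal edge leaves $A$.
The \emph{value} of the cell under a matching $M$ is $\min(\varphi_A(M),1)$.

A \emph{wire} is a cell whose head consists of all its vertices of hospital~$1$, and whose cross edges are all incident to one left vertex of hospital~$1$, called its \emph{center}.
Its value is $1$ if one of its cross edges is matched, in which case we say that it is \emph{used}, and $0$ otherwise.
\end{definition}

Let $P$ be an instance containing $\ell$ wires and $k$ further cells, and let $Q$ be an instance containing $\ell+k/2$ wires.
Within each instance, these are pairwise disjoint and have at most $s$ vertices each.
We arrange them as follows.
\begin{itemize}
\item Each wire of $P$ is paired with its own wire of $Q$, and the pair is called a \emph{link}.
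The links are divided into $J$ \emph{batches} of equal size.
\item The $k$ cells are divided into \emph{groups}.
Half of the cells in each group are declared \emph{positive} and the others \emph{negative}.
We swap the two sides of every negative cell.
\item The remaining $k/2$ wires of $Q$ are called \emph{options}, and one is assigned to each positive cell.
\end{itemize}
We require $P$ and $Q$ to be vertex-disjoint, except that the two wires of a link may share their center.

\paragraph{Vertices of hospital 1.}
Start with $U_{-1}=V_1(P)$, partitioned as follows.
Each link has a block consisting of the head of its wire in $P$.
The head of each of the $k$ cells is a block.
Each group has a block consisting of all other vertices of hospital~$1$ in its cells.
The remaining vertices form the background.

For $j=0,1,\dots,J$, obtain $U_j$ by cushioning $U_{j-1}$ to these imbalances: $1$ for the links in the first $j$ batches, $0$ for the other links, $1$ for positive heads, $-s$ for negative heads, and $0$ for groups.
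Finally, add $V_1(Q)$ to $U_J$.
The vertices of a wire in a link join the block of that link, those of an option join the head block of its positive cell, and all others join the background.
Cushion once more, to the imbalances of $U_J$, and call the result $U^*$.

\paragraph{Vertices of hospital 2.}
Start with $V_2(Q)$.
The vertices in each wire form a block, and the others form the background.
Cushion every block to imbalance $-1$, along with the background, and call the result $W$.
Next, add $V_2(P)$.
The vertices of a wire join the block of its link, the vertices in the cells of each group form a new block, and all others join the background.
Cushion to imbalance $-1$ for links and options and $0$ for groups, and call the result $W^*$.

\medskip
Let $G$ be the instance on $U^*\cup W^*$ with the edges of $P$, of $Q$, and of all the cushions, and let
\[
T_j=G[U_j\cup W^*]\quad(0\le j\le J),\qquad T=G[U^*\cup W].
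\]
No edge has been added between two vertices of $P$ or between two vertices of $Q$.
Hence $P$ is an induced subgraph of each $T_j$, and $Q$ is an induced subgraph of $T$.
We write $\Gamma_1$, $\Gamma_1^j$, and $\Gamma_2$ for the scores defined by $U^*$, $U_j$, and $W^*$, respectively.

Given a matching, let $x_L$ be its number of cross edges in link $L$.
The two blocks of $L$ have flows $x_L$ and $-x_L$.
We have $x_L\le 1$ in $T$ and in every $T_j$, and also in $G$ if the wires of $L$ share their center.
Let $x=\sum_Lx_L$, and let $x_{>j}$ be the corresponding sum over the links outside the first $j$ batches.
The centers of the options are absent from $T_j$, so every matching of $T_j$ satisfies
\begin{equation}\label{eq:Tj}
\Gamma_1=\Gamma_1^j+2x_{>j}\qquad\text{and}\qquad\Gamma_2\le x.
\end{equation}

Intuitively, hospital~$1$ gains from a positive and a negative cell together, while hospital~$2$ gains from an option, and both uses draw on the same positive head.
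Our first lemma makes this conflict precise.

\begin{lemma}\label{lem:upper}
Every matching of $G$ satisfies $\Gamma_2\le\sum_L\min(x_L,1)+k/2$ and
\[
\Gamma_1+\Gamma_2\le 2\sum_L\min(x_L,1)+2\sum_{A}\min(\varphi_A,1),
\]
where $A$ ranges over the positive head blocks of $U^*$.
\end{lemma}

\begin{proof}
Each block of a link $L$ contributes $1-|1-x_L|\le\min(x_L,1)$.
The block of an option in hospital~$2$ contributes $1$ if the option is used and $0$ otherwise, and group blocks contribute at most $0$.
This proves the first inequality.

For the second, fix a group.
Its \emph{region} consists of its head blocks, its two group blocks, and the blocks of its options in hospital~$2$.
The region is a bipartite union of connected components of $G$, so the flows of its blocks sum to zero.
Every block in the region other than a positive head contributes at most $-\varphi$, where $\varphi$ is its flow; for negative heads this follows from~\eqref{eq:contribution} and $|\varphi|\le s$.
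These blocks together thus contribute at most $\sum_A\varphi_A$, summed over the positive heads of the group.
By~\eqref{eq:contribution}, the positive heads themselves contribute $\sum_A(2\min(\varphi_A,1)-\varphi_A)$.
Summing over the groups completes the proof.
\end{proof}

We now turn to the scores that the hospitals can secure.
Hospital~$2$ gains nothing from the cells, so it has no reason of its own to help hospital~$1$ obtain them.
The links supply a reason.
While a link has imbalance $0$ for hospital~$1$, using it benefits hospital~$2$ at the expense of hospital~$1$.
The mechanism can deter collusion by using such links, but hospital~$1$ then profits in the second stage from the vertices that it has hidden.

For a matching of $P$, let $\Lambda_1$ be the total contribution of the head and group blocks to $\Gamma_1$, and let $\Lambda_2$ be the total contribution of the group blocks to $\Gamma_2$.

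\begin{lemma}\label{lem:force}
Let $f$ be group-strategyproof.
Let $\beta\in[0,1]$, $\sigma\le\beta\ell/k$, and $\delta\ge\max(1,\ell/J)$, and suppose that the following hold.
\begin{enumerate}[label=(\roman*)]
\item In expectation, $f(P)$ uses at least $\beta\ell-\delta$ of the wires of $P$, and $f(Q)$ uses at least $\beta(\ell+k/2)-\delta$ of the wires of $Q$.
\item Under each of $f(P),f(T_0),\dots,f(T_J)$, the expected sum of $x_L$ over any union of batches is at most $\beta w+\delta$, where $w$ is the number of links in that union.
\item Under $f(P)$, we have $\E\Lambda_1\ge\sigma k-\delta$ and $\E\Lambda_2\ge-\delta$.
\end{enumerate}
Then
\[
\E\,\Gamma_1(f(G))\ge\beta\ell+\sigma k-17\delta
\qquad\text{and}\qquad
\E\,\Gamma_2(f(G))\ge\beta(\ell+k/2)-3\delta.
\]
\end{lemma}

\begin{proof}
We begin with hospital~$2$.
All cross edges of $T$ belong to $Q$.
For any matching of $T$, the scores defined by $U^*$, $W$, and $W^*$ are therefore all equal to the number of used wires of $Q$.
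By~(i) and Lemma~\ref{lem:cushion}, applied to the deviation of both hospitals from $T$ to $Q$, the expectation of this number under $f(T)$ is at least $\beta(\ell+k/2)-\delta-1$.
Applying Lemma~\ref{lem:cushion} to the deviation of hospital~$2$ from $G$ to $T$ gives the bound on $\Gamma_2$.

For hospital~$1$, let $w_j=j\ell/J$ and
\[
a_j=\E\,\Gamma_1^j(f(T_j))-\beta(2w_j-\ell).
\]
We establish three claims.

\begin{description}
\item[Claim 1: $a_0\ge\sigma k-5\delta$.]
Hospital~$1$ can hide all of its vertices in $T_0$, which makes all its flows zero.
Lemma~\ref{lem:cushion} gives $\E\,\Gamma_1^0(f(T_0))\ge-1$, so $a_0\ge\beta\ell-1\ge\sigma k-5\delta$.

\item[Claim 2: $a_j\ge a_{j-1}-3\delta$ for $j\ge1$.]
By~\eqref{eq:Tj}, we have $\Gamma_1^j\ge\Gamma_1^{j-1}$ on matchings of $T_{j-1}$.
The deviation of hospital~$1$ from $T_j$ to $T_{j-1}$ therefore shows that $\E\,\Gamma_1^j(f(T_j))\ge\E\,\Gamma_1^{j-1}(f(T_{j-1}))-1$.
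Moreover, $2\beta(w_j-w_{j-1})\le2\delta$.

\item[Claim 3: If $a_j<\sigma k-5\delta$, then $\E\,x_{>j}(f(T_j))\ge\beta(\ell-w_j)-4\delta$.]
Consider the deviation of both hospitals from $T_j$ to $P$.
On matchings of $P$ we have $\Gamma_1^j=x-2x_{>j}+\Lambda_1$ and $\Gamma_2=x+\Lambda_2$.
Conditions (i)--(iii) thus imply
\[
\E\,\Gamma_1^j(f(P))\ge\beta(2w_j-\ell)+\sigma k-4\delta
\qquad\text{and}\qquad
\E\,\Gamma_2(f(P))\ge\beta\ell-2\delta.
\]
Since $a_j<\sigma k-4\delta-1$, the inequality of Lemma~\ref{lem:cushion} fails for hospital~$1$, and so it holds for hospital~$2$.
Together with~\eqref{eq:Tj}, this yields $\E\,x(f(T_j))\ge\beta\ell-3\delta$.
By~(ii), the first $j$ batches account for at most $\beta w_j+\delta$ of this amount, and the claim follows.
\end{description}

Let $j$ be the smallest index with $a_j<\sigma k-5\delta$, or let $j=J$ if there is no such index.
Claims~1 and~2 give $a_j\ge\sigma k-8\delta$.
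We also have $\E\,x_{>j}(f(T_j))\ge\beta(\ell-w_j)-4\delta$, by Claim~3 in the former case and trivially in the latter.
By~\eqref{eq:Tj},
\[
\E\,\Gamma_1(f(T_j))=a_j+\beta(2w_j-\ell)+2\,\E\,x_{>j}(f(T_j))\ge\beta\ell+\sigma k-16\delta.
\]
Applying Lemma~\ref{lem:cushion} to the deviation of hospital~$1$ from $G$ to $T_j$ gives the bound on $\Gamma_1$.
\end{proof}

\section{Deterministic Mechanisms}
\label{sec:deterministic}

A deterministic mechanism matches each edge with probability $0$ or $1$, and for this reason a single application of the construction suffices.

\begin{lemma}\label{lem:84}
Let $f$ be deterministic and group-strategyproof, and let $P$ and $Q$ be vertex-disjoint simple instances.
Then $|f(P)|\le83$ or $|f(Q)|\le83$.
\end{lemma}

\begin{proof}
Suppose otherwise.
An edge of a simple instance is a wire, with its endpoint in hospital~$1$ on the left.
Take $42$ edges of $f(P)$ as wires and $42$ others as cells forming a single group, and take $63$ edges of $f(Q)$ as wires.
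Apply the construction with $\ell=k=J=42$ and $s=2$.

Under $f(P)$, every head contributes $1$.
The group block of hospital~$1$ has flow zero, and so does that of hospital~$2$, since $21$ of its left vertices and $21$ of its right vertices are covered.
Hence $\Lambda_1=k$ and $\Lambda_2=0$, and the hypotheses of Lemma~\ref{lem:force} hold with $\beta=\sigma=\delta=1$.
It follows that $f(G)$ satisfies $\Gamma_1+\Gamma_2\ge2\ell+3k/2-20=2\ell+43$.
However, Lemma~\ref{lem:upper} gives $\Gamma_1+\Gamma_2\le2\ell+k=2\ell+42$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:deterministic}
Let $n\ge2$ and $m\ge2$.
On instances with at most $m$ vertices, every universally group-strategyproof mechanism has approximation ratio at least $\lfloor m/2\rfloor/84$, and some deterministic group-strategyproof mechanism has approximation ratio at most $m/2$.
\end{theorem}

\begin{proof}
Let $r=\lfloor m/2\rfloor$, and take $r$ pairwise vertex-disjoint simple instances with $r$ edges each.
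By Lemma~\ref{lem:84}, a deterministic group-strategyproof mechanism matches at most $r+83(r-1)\le84r$ edges in these instances combined.
A lottery over such mechanisms therefore matches at most $84$ edges in expectation in one of them.

For the upper bound, call a vertex of $V_i$ \emph{spare} if some maximum matching of $G[V_i]$ misses it, and call a cross edge \emph{eligible} if both of its endpoints are spare.
The mechanism selects the first eligible edge in a fixed order on pairs of names, if there is one, and adds for each hospital a maximum internal matching that avoids this edge.
The output is nonempty whenever $G$ has an edge, so the ratio is at most $m/2$.

Suppose that a deviation benefits all members of $S$.
Every hospital~$i$ receives at least $2\nu_i$ under truthful reporting and at most $2\nu_i+1$ after the deviation.
So each member of $S$ owns an endpoint of the cross edge $e$ selected after the deviation, and this endpoint is spare in $G$.
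An endpoint of $e$ owned by a hospital outside $S$ is spare in $G$ as well.
Thus $e$ is eligible in $G$, and some edge $e_0$ is selected under truthful reporting.
No member of $S$ owns an endpoint of $e_0$, as it would already receive $2\nu_i+1$.
Hence $e_0$ precedes $e$ and remains eligible after the deviation, contradicting the choice of $e$.
\end{proof}

\section{Randomized Mechanisms}
\label{sec:randomized}

A randomized mechanism that matches each edge with a small probability can meet the demands of Lemma~\ref{lem:force} by raising some of the probabilities.
We show that it can be forced to do so indefinitely.
As a first step, we arrange that the wires of a link can share their center.
Call a mechanism \emph{order-invariant} if it commutes with every renaming of the vertices that preserves their order.

\begin{lemma}\label{lem:ramsey}
If some group-strategyproof mechanism has approximation ratio $\alpha$ on simple instances, then so does some order-invariant group-strategyproof mechanism.
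\end{lemma}

\begin{proof}
Let $f$ be the given mechanism.
Two instances have the same \emph{type} if an order-preserving renaming maps one to the other; there are finitely many types of each size.
Fix a positive integer $t$.
Color each set of at most $t$ names by listing, for every type of that size placed on the set, the probabilities that $f$ assigns to its matchings, rounded down to multiples of $1/t$.
Applying Ramsey's theorem \citep{Ramsey30} once for each size, we obtain an infinite set $X_t$ of names in which all subsets of the same size, up to $t$, have the same color.

There are countably many types.
We may therefore pass to a subsequence of values of $t$ along which, for every type, the output distribution of $f$ on copies of that type in $X_t$ converges.
The limits define an order-invariant mechanism $f^*$, which inherits the approximation guarantee on simple instances.
Expected utilities, with or without the second stage, are linear in the output distribution.
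Hence, if a deviation from $G$ to $G-H$ strictly benefited all its members under $f^*$, it would do so under $f$ on a copy of $G$ in $X_t$ for some large $t$.
\end{proof}

Fix an order-invariant group-strategyproof mechanism $f$.
By the \emph{average value} of a family of cells or wires in an instance, we mean the average of their expected values under $f$.
Let $\beta$ be the supremum of all numbers $b$ for which there exists $s$ such that arbitrarily large families of disjoint wires, each with at most $s$ vertices, have average value at least $b$ in some instance.
Then $0\le\beta\le1$, and the definition has the following consequence.
\begin{itemize}
\item[$(\ast)$] For all $s$ and $\varepsilon>0$ there is $r_0$ such that, in every instance, every family of at least $r_0$ disjoint wires with at most $s$ vertices each has average value at most $\beta+\varepsilon$.
\end{itemize}

Call a pair $(b,\sigma)$ \emph{attainable} if there exists $s$ such that, for every $r$, some instance contains $r$ wires of average value at least $b$ and $r$ further cells of average value at least $\sigma$, all pairwise disjoint and with at most $s$ vertices each.
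Let $\mathcal{R}$ be the closure of the set of attainable pairs.
Discarding the worst members of a family does not lower its average value.
In particular, $(\beta,0)\in\mathcal{R}$, because we may keep the better half of a large family of wires and regard the other half as cells.
Values are at most $1$, so every $(b,\sigma)\in\mathcal{R}$ has $\sigma\le1$.

\begin{lemma}\label{lem:amplify}
If $\beta>0$ and $(\beta,\sigma)\in\mathcal{R}$, then $(\beta,\sigma+\beta/2)\in\mathcal{R}$.
\end{lemma}

\begin{proof}
Fix an integer $t\ge1/\beta$, and let $\varepsilon=1/t^2$.
The pair $(\beta-\varepsilon,\sigma-\varepsilon)$ is attainable, say with size bound $s$.
Fix an even integer $g\ge(5st)^2$, let $k$ be a sufficiently large multiple of $gt$, and set
\[
\ell=tk,\qquad J=t^2,\qquad\delta=2k/t.
\]
Choose an instance $P$ with $\ell$ wires of average value at least $\beta-\varepsilon$ and $k$ further cells of average value at least $\sigma-\varepsilon$.
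Choose an instance $Q$ with $\ell+k/2$ wires of average value at least $\beta-\varepsilon$.
In each instance, we take these to be pairwise disjoint and to have at most $s$ vertices each.

Select $\ell$ wires of $Q$, and identify their centers with the centers of the wires of $P$ in increasing order.
This defines the links.
The orders on the vertices of $P$ and of $Q$ agree on the identified vertices, so they have a common linear extension.
We rename the vertices accordingly, which does not affect $f(P)$ or $f(Q)$ by order-invariance.
Divide the links into $J$ batches, and the $k$ cells into groups of size $g$.
We now verify the hypotheses of Lemma~\ref{lem:force}.
The conditions $\sigma\le\beta\ell/k$ and $\delta\ge\max(1,\ell/J)$ are immediate, and (i) holds because $\varepsilon(\ell+k/2)\le\delta$.

For (iii), we choose the signs of the cells at random.
Pair up the cells within each group, and independently for each pair, make a uniformly random member positive and the other negative.
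Let $\xi_C\in\{1,-1\}$ be the sign of cell $C$.
With respect to the original sides of $C$, let $p_C$, $q_C$, and $z_C$ be the flows under $f(P)$ of its head, of its other vertices in hospital~$1$, and of its vertices in hospital~$2$.
By~\eqref{eq:contribution}, the head contributes $2\min(p_C,1)-p_C$ if $C$ is positive and $p_C$ if $C$ is negative.
Therefore, with $D$ ranging over the groups,
\begin{align*}
\Lambda_1&=\sum_C\min(p_C,1)+\sum_D\sum_{C\in D}\xi_C\bigl(\min(p_C,1)-p_C\bigr)-\sum_D\Bigl|\sum_{C\in D}\xi_Cq_C\Bigr|,\\
\Lambda_2&=-\sum_D\Bigl|\sum_{C\in D}\xi_Cz_C\Bigr|.
\end{align*}
For a fixed matching, each of the three sums over $C\in D$ is a sum of $g/2$ independent terms, one per pair, with mean zero and absolute value at most $2s$.
Its expected absolute value is thus at most $s\sqrt{2g}$.
The total over the three sums and the $k/g$ groups is at most $5sk/\sqrt g\le k/t$.
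We can hence fix signs for which this total, in expectation over $f(P)$, is at most $k/t$.
Then $\E\Lambda_1\ge(\sigma-\varepsilon)k-k/t\ge\sigma k-\delta$ and $\E\Lambda_2\ge-\delta$, as required.

For (ii), note that each block is cushioned at most $J+2$ times.
Consequently, every link together with its cushions, and every region of a group, has at most $s'$ vertices, where $s'$ depends on $s$, $g$, and $J$ but not on $k$.
Since the centers are shared, the links form disjoint wires in each of $P,T_0,\dots,T_J$, and $G$.
A batch has $k/t$ links and $\varepsilon\ell\le\delta$.
So, for large $k$, property $(\ast)$ gives (ii), and it also gives $\E\,x(f(G))\le\beta\ell+\delta$.

Lemmas~\ref{lem:upper} and~\ref{lem:force} now show that, under $f(G)$,
\[
2(\beta\ell+\delta)+2\sum_A\E\min(\varphi_A,1)\ \ge\ \E\,\Gamma_1+\E\,\Gamma_2\ \ge\ 2\beta\ell+\sigma k+\beta k/2-20\delta.
\]
The average of $\E\min(\varphi_A,1)$ over the $k/2$ positive head blocks is therefore at least $\sigma+\beta/2-44/t$.
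The region of each group is a cell of $G$ if we take any one of its positive head blocks as the head.
Taking the best one in each group, we obtain $k/g$ disjoint cells of average value at least $\sigma+\beta/2-44/t$.
The same two lemmas also give
\[
\E\,x(f(G))\ge\E\,\Gamma_2(f(G))-k/2\ge\beta\ell-3\delta-k/2,
\]
so the $\ell$ links are wires of average value at least $\beta-7/t$, disjoint from these cells.
As $k$ can be arbitrarily large while $s'$ stays fixed, the pair $(\beta-7/t,\ \sigma+\beta/2-44/t)$ is attainable.
Letting $t\to\infty$ completes the proof.
\end{proof}

Our main result follows.

\begin{theorem}\label{thm:main}
For any $n\ge2$, no group-strategyproof mechanism has a finite approximation ratio, even if the ratio is only required on simple instances.
\end{theorem}

\begin{proof}
Suppose that some such mechanism has ratio $\alpha<\infty$ on simple instances.
By Lemma~\ref{lem:ramsey}, we may assume that it is order-invariant.
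The edges of a simple instance are disjoint wires with two vertices each, so $\beta\ge1/\alpha>0$.
Starting from $(\beta,0)\in\mathcal{R}$, Lemma~\ref{lem:amplify} yields $(\beta,j\beta/2)\in\mathcal{R}$ for every positive integer $j$.
This is impossible once $j\beta/2>1$.
\end{proof}

A random matching is in the \emph{weak core} if no set of hospitals has a random matching of its own vertices that gives each member a strictly higher expected utility.
For two hospitals, any random matching that maximizes $\min_i(\E u_i-2\nu_i)$ has this property.
Nevertheless, the weak core cannot be reached by a strategyproof mechanism.

\begin{corollary}\label{cor:core}
Let $n\ge2$.
\begin{enumerate}[label=(\alph*)]
\item No strategyproof mechanism always returns a random matching in the weak core.
\item If the members of a coalition may also use edges between one another in the second stage, then no mechanism is group-strategyproof.
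\end{enumerate}
\end{corollary}

\begin{proof}
In either case, the mechanism must match every edge of a simple instance with probability $1$, since otherwise hospitals $1$ and $2$ would both gain by matching the remaining edges themselves.
It thus has ratio $1$ on simple instances.
In case~(b), it is also group-strategyproof in the original sense, contradicting Theorem~\ref{thm:main}.
In case~(a), consider instances with vertices only in hospitals $1$ and $2$.
A joint deviation of these two results in a random matching of their own vertices, so it cannot benefit both.
The mechanism is therefore group-strategyproof on these instances, and the proof of Theorem~\ref{thm:main} uses no others.
\end{proof}

\section{Restricted Recourse}
\label{sec:positive}

Lemma~\ref{lem:cushion} relies on the ability of a hospital to match a hidden vertex with a reported vertex that the mechanism leaves uncovered.
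In this section, we show that the impossibility disappears without this ability.
Under \emph{restricted recourse}, each deviating hospital may only match its hidden vertices with one another in the second stage.

Define the \emph{gain} of hospital~$i$ as $\gamma_i(M)=u_i(M)-2\nu_i$.
For an instance with two hospitals, let $\tau=\max_M\min(\gamma_1(M),\gamma_2(M))$.
Let $I$ denote a union of maximum internal matchings, one for each hospital.

\begin{lemma}\label{lem:equal}
With two hospitals, some matching $M$ satisfies $\gamma_1(M)=\gamma_2(M)=\tau$.
\end{lemma}

\begin{proof}
Among the matchings with both gains at least $\tau$, choose $M$ to minimize $|M\triangle I|$.
One of its gains equals $\tau$; suppose that $\gamma_2(M)=\tau<\gamma_1(M)$.
The sum of the gains is even, so $\gamma_1(M)\ge\tau+2$.
Each component of $M\triangle I$ is an alternating path or cycle.
Switching it in $I$ changes the gains by an integer vector $(\Delta_1,\Delta_2)$ with $|\Delta_1|+|\Delta_2|\in\{0,2\}$, and these vectors sum to $(\gamma_1(M),\gamma_2(M))$.
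Some component therefore has $\Delta_1>\Delta_2$, which means that its vector is $(2,0)$, $(1,-1)$, or $(0,-2)$.
Switching this component back in $M$ keeps both gains at least $\tau$ and reduces $|M\triangle I|$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:positive}
Under restricted recourse, there is a universally group-strategyproof mechanism with approximation ratio $n$.
For $n=2$, the mechanism is deterministic.
\end{theorem}

\begin{proof}
For two hospitals, return a matching as in Lemma~\ref{lem:equal}.
Consider a deviation, and let $\tau'$ and $\nu_i'$ be the values of $\tau$ and $\nu_i$ in the reported instance.
A deviating hospital~$i$ adds at most $\nu_i-\nu_i'$ edges among its hidden vertices, so its true gain is at most $\tau'$.
A hospital that does not deviate has gain exactly $\tau'$.
If all deviating hospitals gained more than $\tau$, then $\tau'>\tau$, and the final matching would give both hospitals a gain above $\tau$.
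This contradicts the definition of $\tau$.

For general $n$, partition the pairs of hospitals into at most $n$ rounds, each consisting of disjoint pairs; for $n=2$, use one round.
Choose a round uniformly at random, run the mechanism above on each of its pairs, and give every unpaired hospital a maximum internal matching.
For a fixed round, the pairs do not affect one another, so the resulting mechanism is group-strategyproof.

Let $\nu=|I|$.
At most $2\nu$ edges of a maximum matching of $G$ meet a vertex covered by $I$, and its other edges are cross edges.
If $y_{ij}$ of these other edges join hospitals $i$ and $j$, then adding them to $I$ shows that the value of $\tau$ for this pair is at least $y_{ij}$.
Each pair is chosen with probability at least $1/n$, so the expected size of the output is at least
\[
\nu+\frac1n\sum_{i<j}y_{ij}\ \ge\ \nu+\frac{\OPT(G)-2\nu}{n}\ \ge\ \frac{\OPT(G)}{n}.\qedhere
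\]
\end{proof}

For two hospitals, the ratio $2$ is optimal among deterministic mechanisms.
Indeed, \citet{AshlagiFiKa15} proved that no deterministic strategyproof mechanism has a smaller ratio, and the deviations in their proof only match two hidden vertices with each other.

\section{Conclusion}

We have shown that, in the standard model of multi-hospital kidney exchange, resistance to collusion is incompatible with every finite approximation ratio.
This is in sharp contrast to resistance to individual manipulation, which costs a factor of at most $2$.
The impossibility requires only two hospitals, and it vanishes when hospitals cannot combine hidden patients with patients whom the mechanism has left unmatched.

Two quantitative questions remain.
Our proof of Theorem~\ref{thm:main} gives no explicit growth rate, and it would be interesting to know whether mechanisms that are group-strategyproof in expectation can achieve a ratio sublinear in the number of patients.
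Under restricted recourse, we do not know whether the dependence on the number of hospitals in Theorem~\ref{thm:positive} is necessary.

\end{document}
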